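\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{claim}
\declaretheorem[sibling=theorem,style=remark]{remark}

\newcommand{\tw}{\mathsf{tw}}
\newcommand{\ball}{\mathrm{Ball}}
\newcommand{\qset}{\mathcal{Q}}
\newcommand{\fset}{\mathcal{F}}

\title{Sharper Approximation of Independent Set Parameterized by Treewidth, without a Tree Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a polynomial time $O(n/f(n))$-approximation algorithm for maximum independent set yields a polynomial time approximation algorithm with ratio
\[
O\left(\frac{\tw}{f(\tw)}\left(1+\frac{\log f(\tw)}{\log\log \tw}\right)\right),
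\]
where $n$ is the number of vertices, $\tw$ is the treewidth, and $f$ satisfies a mild regularity condition. The algorithm needs no tree decomposition. Previously, Chalermsook, Fomin, Hamm, Korhonen, Nederlof, and Orgo (2023) lost a factor $\log f(\tw)$ when a decomposition is given, and a further factor $\sqrt{\log \tw}$ when it is not. For polylogarithmic $f$ our loss is constant. In particular, Feige's algorithm (2004) gives an $O(\tw\cdot(\log\log\tw)^2/\log^3\tw)$-approximation. For all $f$ that we consider, we also prove that our ratio is optimal among reductions that select their subinstances from a tree decomposition alone.
\end{abstract}

\section{Introduction}

In the Maximum Independent Set problem we are given a graph on $n$ vertices and look for a largest set of vertices no two of which are adjacent. The problem is NP-hard to approximate within $n^{1-\varepsilon}$ for any fixed $\varepsilon>0$~\cite{hastad,zuckerman}. Khot and Ponnuswami~\cite{kp} excluded even the ratio $n/2^{(\log n)^{3/4+\varepsilon}}$, unless NP has randomized quasi-polynomial time algorithms. On the positive side, the best published polynomial time ratio is $O(n(\log\log n)^2/\log^3 n)$, due to Feige~\cite{feige}. Recently, Lovett~\cite{lovett} achieved $n/2^{\Omega((\log n)^{1/3})}$ in quasi-polynomial time.

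A finer guarantee is one that depends on the treewidth $\tw$ instead of $n$. The greedy algorithm has ratio $\tw+1$. Czumaj, Halld\'orsson, Lingas, and Nilsson~\cite{czumaj} obtained the ratio $O(\lceil\tw/\log n\rceil)$ when a tree decomposition of width $\tw$ is supplied. In the same setting, Chalermsook, Fomin, Hamm, Korhonen, Nederlof, and Orgo~\cite{source} proved a general transfer theorem, which converts a ratio $n/f(n)$ into the ratio
\begin{equation}\label{eq:old}
O\left(\frac{\tw}{f(\tw)}\cdot\log f(\tw)\right).
\end{equation}
If only the graph is supplied, they first compute a decomposition with the algorithm of Feige, Hajiaghayi, and Lee~\cite{fhl}, and the ratio grows by a factor $O(\sqrt{\log\tw})$. Starting from Feige's algorithm, they get $O(\tw(\log\log\tw)^3/\log^3\tw)$ with a decomposition and $O(\tw(\log\log\tw)^3/\log^{2.5}\tw)$ without one. We know of no published improvement of these results.

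This leaves the question of whether either of the two losses is necessary. We remove the loss caused by computing a decomposition, and at the same time divide the other one by $\log\log\tw$, down to a constant. Our main result is the following.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $f$ be an admissible function, and suppose that Maximum Independent Set has a polynomial time $O(n/f(n))$-approximation algorithm. Then it has a polynomial time approximation algorithm with ratio
\[
O\left(\frac{\tw}{f(\tw)}\left(1+\frac{\log f(\tw)}{\log\log \tw}\right)\right),
\]
where $\tw$ is the treewidth of the input graph. The input consists of the graph only.
\end{restatable}

Admissibility is defined in Section~\ref{sec:prelim}. Apart from monotonicity, it asks that $f(n)$ change by a bounded factor when $n$ is multiplied by $2^{(\log n)^\gamma}$, for some $\gamma>0$. This is stronger than the assumption in~\cite{source}, where $n$ is multiplied by a constant. It holds for powers of $\log n$ and for $2^{a(\log n)^\beta}$ with any $\beta<1$, so it extends past the hardness bound of~\cite{kp}. When a decomposition is given, our proof also yields a bound for all monotone $f$ that has~\eqref{eq:old} as a special case (Remark~\ref{rem:given}).

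Since $\tw<n$, a ratio in terms of the treewidth always implies the same ratio in terms of $n$. In the polylogarithmic range we therefore get an equivalence.

\begin{corollary}\label{cor:equiv}
Let $f$ be admissible with $f(n)\le(\log n)^{O(1)}$. Maximum Independent Set has a polynomial time $O(\tw/f(\tw))$-approximation algorithm if and only if it has a polynomial time $O(n/f(n))$-approximation algorithm.
\end{corollary}

Applied to the algorithm of Feige~\cite{feige}, this gives an unconditional result.

\begin{corollary}\label{cor:feige}
Maximum Independent Set has a polynomial time $O\left(\frac{\tw\cdot(\log\log\tw)^2}{\log^3\tw}\right)$-approximation algorithm, where $\tw$ is the treewidth of the input graph.
\end{corollary}

This is better than the corresponding ratio in~\cite{source} by a factor $\sqrt{\log\tw}\cdot\log\log\tw$, and still by a factor $\log\log\tw$ if their algorithm is handed an optimal decomposition. An asymptotically smaller function of $\tw$ would improve on Feige's ratio for general graphs.

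For faster growing $f$, the loss in Theorem~\ref{thm:main} is unbounded. We show that it is exactly the loss inherent in a natural class of reductions. Informally, a reduction is \emph{oblivious} if it chooses polynomially many induced subgraphs by looking only at a tree decomposition, runs the given algorithm on them, and combines answers that the decomposition certifies to be non-adjacent. When a decomposition is given, both the reduction of~\cite{source} and ours can be run in this way.

\begin{restatable}{theorem}{lowerthm}\label{thm:lower}
For every admissible $f$, every oblivious reduction to an $(n/f(n))$-approximation oracle has ratio
\[
\Omega\left(\frac{k}{f(k)}\left(1+\frac{\log f(k)}{\log\log k}\right)\right)
\]
on graphs given with a tree decomposition of width at most $k$.
\end{restatable}

Hence, among admissible functions, an oblivious reduction with constant loss exists precisely when $f$ is at most polylogarithmic. Theorem~\ref{thm:lower} is not a hardness result for arbitrary algorithms.

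\paragraph*{Techniques}
From~\cite{source} we take two ideas: an $O(1/f(\tw))$ fraction of the vertices may be ignored, and the remaining vertices should be split into classes with small components, on which the given algorithm is run. Their $O(\log f(\tw))$ classes have components of size $O(\tw)$. We use many more classes with much smaller components. As long as $f(s)=\Omega(f(\tw))$, having $O(\tw/s)$ classes with components of size $s$ costs no more than having one class with components of size $\tw$.

Smaller components allow us to treat $\Theta(\log\log\tw)$ levels of separators at the price of one. We order the large clusters of these levels so that each has $O(\tw)$ neighbors in later clusters. We then cut the clusters into equal blocks, each lying entirely inside or entirely outside each of these neighborhoods. A block then behaves like a single vertex of a degenerate graph, and the blocks can be colored greedily.

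We never compute the separators. A linear program, rounded with constant loss, finds instead a large subgraph in which all balls of a fixed radius have size $O(\tw)$. Large balls serve as clusters. What remains has only small balls and is colored separately, at negligible cost.

\paragraph*{Organization}
Section~\ref{sec:prelim} contains definitions and reduces the approximation problem to a coloring problem. Section~\ref{sec:balls} solves the latter for graphs with small balls. This is used in Section~\ref{sec:tw} to prove Theorem~\ref{thm:main}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, and Section~\ref{sec:conc} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Basic notation}
Logarithms are binary, and $[i]=\{1,\dots,i\}$. The independence number of a graph $H$ is $\alpha(H)$. For $A\subseteq V(H)$, the set $N_H[A]$ consists of $A$ and all its neighbors. Two disjoint vertex sets are \emph{adjacent} if some edge joins them. The \emph{ball} $\ball_H(v,r)$ of radius $r$ is the set of vertices at distance at most $r$ from $v$ in $H$. We identify a connected component with its vertex set.

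\paragraph*{Tree decompositions}
A tree decomposition of $H$ is a tree $T$ with a bag $B_t\subseteq V(H)$ for each node $t$, such that every edge lies in a bag and the nodes whose bags contain any given vertex form a non-empty subtree. Its width is the largest bag size minus one, and $\tw(H)$ is the least possible width. Deleting vertices does not increase treewidth.

The next lemma combines the usual separator argument with closure under lowest common ancestors, as used for instance in~\cite{flms}.

\begin{lemma}\label{lem:sep}
Let $k,q$ be positive integers and let $\tw(H)\le k$. There is a set $X$ of at most $|V(H)|/q$ vertices such that $|N_H[C]|\le 8qk$ for every component $C$ of $H-X$.
\end{lemma}
\begin{proof}
Take a rooted tree decomposition $T$ with bags of size at most $k+1\le 2k$. Assign each vertex to the highest node whose bag contains it. Going bottom-up, put a node $t$ into a set $M$ if more than $4qk$ vertices are assigned to its subtree, not counting the subtrees of nodes already in $M$. Then $|M|\le |V(H)|/(4qk)$, and at most $4qk$ vertices are assigned to each component of $T-M$.

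Let $M'$ be the closure of $M$ under lowest common ancestors, so $|M'|\le 2|M|$. A component of $T-M'$ has at most one neighbor in $M'$ above it. It also has at most one below it, as the lowest common ancestor of two such nodes would lie in the component. Let $X$ be the union of the bags of $M'$. Then $|X|\le 4k|M|\le |V(H)|/q$.

The nodes whose bags meet a component $C$ of $H-X$ all lie in one component $T'$ of $T-M'$. Thus $|C|\le 4qk$. A neighbor of $C$ in $X$ occurs both in $T'$ and in $M'$, and hence in the bag of one of the at most two neighbors of $T'$. So $|N_H[C]|\le 4qk+4k\le 8qk$.
\end{proof}

\paragraph*{Maximum independent set approximation}
An algorithm has ratio $r$ if it returns an independent set of size at least $\alpha(G)/r$. Ratios involving $\tw$ are asymptotic in $\tw$ and mean $O(1)$ when $\tw$ is bounded. Our reduction is deterministic. If the given algorithm is randomized, each call to it is repeated to make its failure probability polynomially small.

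A function $f\colon[1,\infty)\to[1,\infty)$ is \textbf{admissible} if
\begin{enumerate}
\item[(A1)] $f(1)=1$, and both $f(x)$ and $x/f(x)$ are non-decreasing; and
\item[(A2)] there are constants $c\ge1$ and $\gamma\in(0,1)$ with $f\bigl(x\cdot 2^{(\log x)^\gamma}\bigr)\le c\cdot f(x)$ for all $x\ge 1$.
\end{enumerate}
Note that (A1) implies $f(x)\le x$. Let $g(x)$ be $\log^3x/(\log\log x)^2$, or $\log^a x$, or $2^{a(\log x)^\beta}$, where $a>0$ and $0<\beta<1$. For a large constant $x_0$, the function equal to $1$ on $[1,x_0]$ and to $g(x)/g(x_0)$ afterwards is admissible. (In the last case take $\gamma=1-\beta$.) Thus Corollaries~\ref{cor:equiv} and~\ref{cor:feige} follow from Theorem~\ref{thm:main}.

We fix an admissible $f$ and an integer $J>1/\gamma$. Hidden constants may depend on these and on the given algorithm. The integer $k$, which will be an upper bound on the treewidth, is assumed to be at least a sufficiently large constant $k_0$. We set
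\[
b=\bigl\lceil(\log k)^{1/J}\bigr\rceil
\qquad\text{and}\qquad
\kappa(s)=(s/k)^{1-\frac1{2b}} \quad\text{for } 1\le s\le k.
\]
The quantity $\kappa(s)$ compares the ratio on $s$ vertices to the ratio on $k$ vertices.

\begin{lemma}\label{lem:regular}
For all $1\le s\le k$ we have $s/f(s)\le c\cdot\kappa(s)\cdot k/f(k)$.
\end{lemma}
\begin{proof}
Let $\varphi(y)=\log f(2^y)$ and $\ell=\log k$. We have to show that $\varphi(\ell)-\varphi(y)\le\log c+(\ell-y)/(2b)$ for $0\le y\le\ell$. Repeated use of (A2), together with monotonicity, gives
\begin{equation}\label{eq:steps}
\varphi(z)-\varphi(y)\le\left(1+\frac{z-y}{y^\gamma}\right)\log c\qquad\text{for } 0<y\le z.
\end{equation}
Since $b=o(\ell^\gamma)$, this settles the case $y\ge\ell/2$. Summing~\eqref{eq:steps} over the intervals $[2^i,2^{i+1}]$ shows that $\varphi(\ell)=O(\ell^{1-\gamma})$. Hence for $y<\ell/2$ we have $\varphi(\ell)-\varphi(y)\le\varphi(\ell)\le\ell/(4b)\le(\ell-y)/(2b)$.
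\end{proof}

\paragraph*{Clustered colorings}
A \textbf{clustered coloring} of $U\subseteq V(G)$ is a partition of $U$ into classes, each of which induces a subgraph whose components have at most $k$ vertices; see~\cite{wood} for a survey of such colorings. The \textbf{cost} of a class is $\kappa(s)$, where $s$ is the size of its largest component. The cost of the coloring is the sum of the costs of its classes. Colorings of disjoint sets are combined by using disjoint sets of colors, so their costs add up.

\begin{lemma}\label{lem:cost}
Suppose that there is a polynomial time $O(n/f(n))$-approximation algorithm. Given a clustered coloring of $U\subseteq V(G)$ of cost $\sigma$, we can find in polynomial time an independent set $I$ with
\[
\alpha(G[U])\le O\left(\frac{\sigma k}{f(k)}\right)\cdot|I|
\qquad\text{and}\qquad
|U|\le\sigma k\cdot|I|.
\]
\end{lemma}
\begin{proof}
For each class $Y$, run the algorithm on every component of $G[Y]$ and let $I_Y$ be the union of the answers. This set is independent. Let $I$ be the largest of the sets $I_Y$.

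Suppose that the largest component of $G[Y]$ has $s$ vertices. By (A1) and Lemma~\ref{lem:regular},
\[
\alpha(G[Y])\le O(s/f(s))\cdot|I_Y|\le O(\kappa(s)k/f(k))\cdot|I|.
\]
Every answer is non-empty, so also $|Y|\le s|I_Y|\le\kappa(s)k|I|$. Now sum both inequalities over the classes.
\end{proof}

\section{Coloring parameterized by ball size}\label{sec:balls}

This section treats graphs in which all balls of a certain constant radius are small. It makes no use of treewidth. Define radii by $r_J=0$ and $r_{j-1}=3r_j+1$ for $j\in[J]$, and let $R=r_0$. Note that $R$ is a constant.

\begin{lemma}\label{lem:balls}
Let $H$ be a graph in which every ball of radius $R$ has at most $a$ vertices. We can compute in polynomial time a clustered coloring of $V(H)$ of cost at most $\sqrt2\,a/k+J\cdot2^{-b/2}$.
\end{lemma}

The coloring uses $J$ rapidly decreasing component sizes. For $j\in[J]$ let
\[
a_j=k/2^{b^j}\qquad\text{and}\qquad s_j=\lceil a_j\rceil .
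\]
We have $s_j\le k$ for all $j$, and $s_J=1$ because $b^J\ge\log k$. Moreover,
\begin{equation}\label{eq:kappa}
\kappa(s_j)=\frac{s_j}{k}\left(\frac{k}{s_j}\right)^{\frac1{2b}}\le\frac{s_j}{k}\cdot 2^{b^{j-1}/2}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:balls}]
Let $H_0=H$ and $a_0=a$. We construct induced subgraphs $H_0\supseteq H_1\supseteq\dots\supseteq H_J$ such that every ball of radius $r_j$ in $H_j$ has at most $a_j$ vertices.

Stage $j\in[J]$ starts with $H_{j-1}$. While the current graph has a ball of radius $r_j$ with at least $s_j$ vertices, we remove exactly $s_j$ vertices of this ball and call them a \emph{block}. The graph that remains is $H_j$. Its balls of radius $r_j$ have at most $s_j-1\le a_j$ vertices, as required. Since $s_J=1$, the graph $H_J$ is empty, so every vertex ends up in a block.

Consider a block of stage $j$, taken from a ball with center $v$. If another block of this stage is adjacent to it, then the center of the latter's ball is at distance at most $2r_j+1$ from $v$ in $H_{j-1}$. Hence the block and all blocks of stage $j$ adjacent to it lie in $\ball_{H_{j-1}}(v,3r_j+1)$. This ball has radius $r_{j-1}$, so it contains at most $a_{j-1}/s_j$ blocks of stage $j$. We can therefore color the blocks of stage $j$ greedily with at most $a_{j-1}/s_j$ colors so that adjacent blocks get different colors.

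Each component of a resulting class lies within one block. By~\eqref{eq:kappa}, the classes of stage $j$ have total cost at most $(a_{j-1}/k)\cdot2^{b^{j-1}/2}$. This equals $\sqrt2\,a/k$ for $j=1$, and it equals $2^{-b^{j-1}/2}\le2^{-b/2}$ for $j\ge2$.
\end{proof}

\section{Approximation parameterized by treewidth}\label{sec:tw}

We now turn to the main theorem, which we recall first.

\mainthm*

We begin with an algorithmic substitute for Lemma~\ref{lem:sep}. Its linear program is a variant of the spreading metric relaxations of Even, Naor, Rao, and Schieber~\cite{enrs} and of Lee~\cite{lee}. Those works round the relaxation to obtain small components, at a logarithmic loss. We only ask for small balls, and for this a threshold rounding is enough.

\begin{lemma}\label{lem:lp}
Given a graph $H$ with $\tw(H)\le k$ and integers $r\ge0$ and $p\ge2$, we can compute in polynomial time a set $U\subseteq V(H)$ such that $|V(H)\setminus U|\le|V(H)|/p$ and
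\[
\bigl|N_H[\ball_{H[U]}(u,r)]\bigr|\le32(r+1)pk\qquad\text{for all } u\in U.
\]
\end{lemma}
\begin{proof}
Let $V=V(H)$ and $q=2(r+1)p$. Consider the following constraints on non-negative variables $x_v$ and $y_{u,v}$, where $u,v\in V$:
\begin{align*}
\textstyle\sum_{v}x_v&\le|V|/q,\\
y_{u,u}&=1&&\text{for all } u,\\
\textstyle\sum_v y_{u,v}&\le 8qk&&\text{for all } u,\\
y_{u,w}&\ge y_{u,v}-x_v&&\text{for all $u$ and all ordered pairs $(v,w)$ with } vw\in E(H).
\end{align*}
To see that they are feasible, let $x$ be the indicator vector of the set $X$ from Lemma~\ref{lem:sep}. For $u\in X$, let $y_{u,\cdot}$ be the indicator vector of $\{u\}$. For $u$ in a component $C$ of $H-X$, let it be that of $N_H[C]$. The right side of the last constraint is then positive only if $u$ and $v$ lie in the same component $C$, and in this case $w\in N_H[C]$.

We compute any feasible solution and let $U=\{v: x_v\le 1/(2r+2)\}$. At most $(2r+2)|V|/q=|V|/p$ vertices lie outside $U$. Let $u\in U$ and $w\in N_H[\ball_{H[U]}(u,r)]$. There is a path from $u$ to $w$ with at most $r+1$ edges on which every vertex, except possibly $w$, is in $U$. Adding the constraints along this path gives $y_{u,w}\ge1-(r+1)/(2r+2)=1/2$. So for each $u$ there are at most $16qk=32(r+1)pk$ such vertices $w$.
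\end{proof}

Lemmas~\ref{lem:lp} and~\ref{lem:balls} already color half of the vertices at constant cost. Repeating this would give~\eqref{eq:old} without a decomposition. The next lemma, which is the core of the proof, leaves a much smaller fraction uncolored at the same cost. Let
\[
L=\lfloor b^{1/3}\rfloor .
\]
As $k\ge k_0$, we have $L\ge6$ and $\log(L/3)=\Theta(\log\log k)$.

\begin{lemma}\label{lem:phase}
Given a graph $H$ with $\tw(H)\le k$, we can compute in polynomial time a clustered coloring of cost $O(1)$ of all but at most $3|V(H)|/L$ vertices of $H$.
\end{lemma}
\begin{proof}
We will set aside at most $|V(H)|/L$ vertices on each of three occasions. First, apply Lemma~\ref{lem:lp} to $H$ with $r=3R$ and $p=L$. Let $H_1$ be the subgraph induced by the resulting set, and set aside the other vertices. Then
\begin{equation}\label{eq:local}
|\ball_{H_1}(v,3R+1)|\le32(3R+1)Lk\qquad\text{for all } v\in V(H_1).
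\end{equation}

Next we perform $h=\lceil\log L\rceil$ rounds. Round $i\in[h]$ consists of two steps.
\begin{itemize}
\item Apply Lemma~\ref{lem:lp} to $H_i$ with $r=R$ and $p=2$ to get a set $U_i$. Let $H_{i+1}=H_i-U_i$.
\item Start with $H[U_i]$. While the current graph has a ball of radius $R$ with more than $k/L$ vertices, remove this ball and call it a \emph{cluster}. Let $W_i$ be the set of vertices of $U_i$ that remain.
\end{itemize}
The graph $H_{h+1}$ has at most $|V(H)|/2^h\le|V(H)|/L$ vertices, and we set them aside. We color each $H[W_i]$ by Lemma~\ref{lem:balls} with $a=k/L$. The total cost of this is at most $h(\sqrt2/L+J2^{-b/2})=O(1)$.

It remains to color the clusters. Let $C_1,\dots,C_m$ be the clusters of all rounds, in order of creation, and define
\[
P_j=N_H[C_j]\cap(C_j\cup C_{j+1}\cup\dots\cup C_m).
\]
If $C_j$ was created in round $i$, then it is contained in a ball of radius $R$ of $H[U_i]$, and all later clusters are contained in $V(H_i)$. By the choice of $U_i$,
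\begin{equation}\label{eq:forward}
|P_j|\le K,\qquad\text{where } K=64(R+1)k.
\end{equation}
The \emph{type} of a vertex $v$ in a cluster is the set $\{j\in[m]: v\in P_j\}$. In each cluster, we divide the vertices of each type into \emph{blocks} of exactly $s_1=\lceil k/2^b\rceil$ vertices. At most $s_1-1$ vertices of each type are left over in the cluster, and we set them aside.

\begin{claim}
At most $|V(H)|/L$ vertices are left over in total.
\end{claim}
\begin{proof}[Proof of claim]
Fix a cluster $C_j$. The type of a vertex of $C_j$ contains only indices of clusters that are equal or adjacent to $C_j$. All these clusters lie in the ball of radius $3R+1$ in $H_1$ around the center of $C_j$. They are disjoint and have more than $k/L$ vertices each. By~\eqref{eq:local}, there are at most $\Delta=32(3R+1)L^2$ of them.

Thus at most $2^\Delta$ types occur in $C_j$. Since $\Delta=O(b^{2/3})$ and $k\ge k_0$, the number of vertices left over in $C_j$ is at most
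\[
2^\Delta(s_1-1)\le2^{\Delta-b}k\le k/L^2\le|C_j|/L.
\]
Summing over the clusters proves the claim.
\end{proof}

We color the blocks greedily so that adjacent blocks get different colors, treating the clusters in the order $C_m,C_{m-1},\dots,C_1$. Consider the moment when a block $A\subseteq C_j$ is colored, and let $A'$ be an adjacent block that already has a color. Then $A'\subseteq C_j\cup\dots\cup C_m$, so some vertex of $A'$ lies in $P_j$. All vertices of $A'$ have the same type, and therefore $A'\subseteq P_j$. Also $A\subseteq P_j$. By~\eqref{eq:forward}, the set $P_j$ contains at most $K/s_1$ blocks, including $A$. Hence at most $K/s_1$ colors are used.

Each component of a resulting class lies within one block. By~\eqref{eq:kappa}, these classes have total cost at most $(K/s_1)\cdot\sqrt2\,s_1/k=O(1)$.
\end{proof}

The main theorem follows by iterating this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
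Let $G$ be the input graph, with $n$ vertices. We run the procedure below for every integer $k$ with $k_0\le k\le\max\{k_0,n\}$ and return the largest independent set found. The bound $\tw(H)\le k$ was used only for the feasibility of the linear program in Lemma~\ref{lem:lp}. If one of these programs is infeasible, we abandon the current $k$. Thus every run takes polynomial time, and it suffices to analyze the run with $k=\max\{k_0,\tw(G)\}$.

The procedure works in phases. Each phase applies Lemma~\ref{lem:phase} to the subgraph induced by the vertices not yet colored. As $3/L\le1/2$, all vertices are colored after $O(\log n)$ phases. Let $V_i$ be the set colored in phase $i$, with $V_i=\emptyset$ after the last phase. We apply Lemma~\ref{lem:cost} to the coloring of each $V_i$ and let $I$ be the largest of the independent sets obtained. Since each coloring has cost $O(1)$,
\[
\alpha(G[V_i])\le O(k/f(k))\cdot|I|\quad\text{for all } i,
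\qquad\text{and}\qquad
n\le2|V_1|\le O(k)\cdot|I|.
\]
Let
\[
\lambda=\left\lceil\frac{\log f(k)}{\log(L/3)}\right\rceil=O\left(1+\frac{\log f(k)}{\log\log k}\right).
\]
After $\lambda$ phases, at most $(3/L)^\lambda n\le n/f(k)$ vertices are uncolored. Consequently,
\[
\alpha(G)\le\sum_{i=1}^{\lambda}\alpha(G[V_i])+\frac{n}{f(k)}\le O\left(\frac{(\lambda+1)k}{f(k)}\right)\cdot|I|. \qedhere
\]
\end{proof}

\begin{remark}\label{rem:given}
If a tree decomposition of width $k$ is given, then Lemma~\ref{lem:sep} is constructive and can replace Lemma~\ref{lem:lp}, with $q=p$ and $U=V(H)\setminus X$. The components of $H_1$ then have at most $8Lk$ vertices. Take as clusters the components of the graphs $H[U_i]$ with more than $k/L$ vertices, and make each $W_i$ a single class. The construction in Lemma~\ref{lem:phase} now works with $K=16k$ and $\Delta=8L^2$, for any integer $b$ between a large absolute constant and $\log k$. Each class comes with a bound $s\in\{s_1,k/L\}$ on its component size. These bounds are at least $k/2^b$ and sum to $O(k)$ in each phase. Assuming only (A1), we thus obtain the ratio
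\[
O\left(\frac{k}{f(k/2^b)}\left(1+\frac{\log f(k)}{\log b}\right)\right).
\]
Since $f(k/2^b)\ge f(k)/2^b$, a constant $b$ gives~\eqref{eq:old}.
\end{remark}

\begin{remark}\label{rem:hereditary}
We used only three properties of independent sets: single vertices are solutions, subsets of solutions are solutions, and unions of pairwise non-adjacent solutions are solutions. So Theorem~\ref{thm:main} holds, with the same proof, for the problem of finding a largest induced subgraph in any hereditary class that contains $K_1$ and is closed under disjoint union.
\end{remark}

\section{Lower bound for oblivious reductions}\label{sec:lower}

In this section we show that the loss in Theorem~\ref{thm:main} is optimal in the following model. Given a tree decomposition of an $n$-vertex graph $G$, call a family of vertex sets \emph{separated} if no bag meets two of its members. An \textbf{oblivious reduction} proceeds in three steps.
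\begin{enumerate}
\item As a function of the decomposition alone, it chooses a family $\qset$ of at most $n^{O(1)}$ non-empty vertex sets.
\item For each $Q\in\qset$, an oracle returns an independent set of $G[Q]$ of size at least $\alpha(G[Q])\cdot f(|Q|)/|Q|$.
\item The reduction outputs the union of the answers over a separated subfamily $\fset\subseteq\qset$.
\end{enumerate}
The choice of $\fset$ may depend on the answers, and the running time is unrestricted. The ratio is measured in the worst case over inputs and valid answers.

Let $G^+$ be obtained from $G$ by making every bag a clique. This graph is determined by the decomposition, and pairwise non-adjacent sets in $G^+$ form a separated family. If we compute our colorings in $G^+$ and let $\qset$ consist of the components of the classes in $G^+$, then our reduction is oblivious and its analysis is unchanged. The same device applies to the reduction of~\cite{source}.

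\lowerthm*

For the rest of the section, let $k$ be sufficiently large and set
\[
\ell=\log k,\qquad D=\lceil\ell^3\rceil,\qquad d=\left\lfloor\frac{\log f(k)}{2\log D}\right\rfloor,\qquad m=\lfloor k/3\rfloor .
\]
We have to prove the lower bound $\Omega((d+1)k/f(k))$. Our oracle always returns exactly $\lceil\alpha(G[Q])f(|Q|)/|Q|\rceil$ vertices. If $d\le1$, take the edgeless graph on $k$ vertices with a single bag. Then $|\fset|\le1$, so the output has at most $\lceil f(k)\rceil$ vertices, and we are done. From now on we assume $d\ge2$.

Let $T$ be the complete rooted $D$-ary tree with nodes at depths $0,\dots,d-1$, and let $\nu=|V(T)|$. Then
\begin{equation}\label{eq:params}
d\le\ell\qquad\text{and}\qquad \ell^2\le D\le\nu\le D^d\le\sqrt{f(k)}\le\sqrt k.
\end{equation}
The vertex set is the disjoint union of sets $O_t$ of size $m$, one for each node $t$. We first choose the bags so that using $D$ vertices of $O_t$ obstructs half of the tree below $t$.

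\begin{lemma}\label{lem:bags}
There are bags $B_t\supseteq O_t$ of size at most $k$, in which every vertex occupies a subtree of $T$, with the following property. For every non-leaf node $t$ and every $Z\subseteq O_t$ with $|Z|\ge D$, there are at least $D/2$ children of $t$ in whose subtrees every bag meets $Z$.
\end{lemma}
\begin{proof}
Start with $B_t=O_t$. For every node $t$, vertex $v\in O_t$, and child $t'$ of $t$, independently with probability $1/d$, \emph{send} $v$ to $t'$ by adding it to all bags in the subtree of $t'$. Every vertex then occupies a subtree. The number of vertices added to a given bag is binomial with mean at most $m$, so it exceeds $2m$ with probability at most $e^{-m/3}$. Hence, with probability $1-o(1)$, all bags have size at most $3m\le k$.

Fix a node $t$, a set $Z\subseteq O_t$ of size $D$, and a set of more than $D/2$ children of $t$. The probability that no vertex of $Z$ is sent to any of these children is at most
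\[
(1-1/d)^{D^2/2}\le e^{-D^2/(2\ell)}\le e^{-D\ell^2/2}.
\]
There are at most $k\cdot k^D\cdot2^D\le e^{3D\ell}$ such choices. By the union bound, the required property holds with probability $1-o(1)$.
\end{proof}

Fix such bags. Let $p_t=D^{-i}$ for a node $t$ at depth $i$. This is the probability that a uniformly random root-to-leaf path visits $t$. For a vertex set $Q$, let $\mu(Q)=\sum_tp_t|Q\cap O_t|$.

\begin{lemma}\label{lem:separated}
Every separated family $\fset$ of non-empty sets satisfies $|\fset|\le\nu$ and
\[
\sum_{Q\in\fset}\mu(Q)\cdot\frac{f(|Q|)}{|Q|}\le5f(k).
\]
\end{lemma}
\begin{proof}
Each $O_t$ meets at most one member of $\fset$, which gives $|\fset|\le\nu$. Call a node $t$ \emph{heavy} for $Q\in\fset$ if $|Q\cap O_t|\ge D$. Call it \emph{marked} if it is heavy for some $Q\in\fset$ and none of its proper ancestors is heavy for this $Q$.

We first show that $\sum_{t\text{ marked}}p_t\le2$. Let $t$ be a marked non-leaf node, heavy for $Q$. By Lemma~\ref{lem:bags}, at least half of its children have a subtree in which every bag meets $Q$. Such a subtree contains no marked node: its bags meet no other member of $\fset$, and its nodes have an ancestor that is heavy for $Q$. So whenever a random root-to-leaf path visits a marked node, it visits no further one with probability at least $1/2$. The expected number of marked nodes on the path, which is the sum in question, is thus at most $2$.

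Now write the sum in the lemma as a sum of the terms $p_t|Q\cap O_t|f(|Q|)/|Q|$ over pairs $(Q,t)$. The pairs in which $t$ is not heavy for $Q$ contribute at most $\nu D\le f(k)$, by~\eqref{eq:params}. In every other pair, the node lies in the subtree of a marked node that is heavy for $Q$.

Fix a marked node $t$, heavy for $Q$. For $j\ge0$, let $Q_j$ be the part of $Q$ in the sets $O_{t'}$, where $t'$ ranges over the descendants $j$ levels below $t$. Then $|Q_j|\le kD^j$. If $Q_j$ is non-empty, then (A1), (A2), and $D\le2^{\ell^\gamma}$ give
\[
|Q_j|\cdot\frac{f(|Q|)}{|Q|}\le f(|Q_j|)\le f(kD^j)\le c^jf(k).
\]
Hence the pairs formed by $Q$ and a node in the subtree of $t$ contribute at most
\[
\sum_{j\ge0}p_tD^{-j}c^jf(k)\le2p_tf(k).
\]
Summed over the marked nodes, this is at most $4f(k)$.
\end{proof}

It remains to hide an independent set that is spread evenly over the $d$ levels.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
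Let $\qset$ be the family that the reduction chooses for the decomposition above. There are at most $k^2$ vertices, so $|\qset|\le2^{O(\ell)}$. Form a random set $S$ by including each vertex of $O_t$ independently with probability $p_t$. Then $\mathbb E|S|=dm$ and $\mathbb E|S\cap Q|=\mu(Q)$.

A sum $X$ of independent indicator variables satisfies $\Pr[X\le\mathbb EX/2]\le e^{-\mathbb EX/8}$, and $\Pr[X\ge z]\le2^{-z}$ for $z\ge6\,\mathbb EX$; see~\cite[Chapter~4]{mu}. By the union bound, we can therefore fix $S$ such that
\[
|S|\ge dm/2\qquad\text{and}\qquad|S\cap Q|\le6\mu(Q)+\ell^2\quad\text{for all } Q\in\qset.
\]
Define $G$ by joining two vertices if they share a bag and are not both in $S$. Our bags form a tree decomposition of $G$ of width less than $k$, and $\alpha(G)\ge dm/2$.

Each set $O_t\setminus S$ is a clique, so $\alpha(G[Q])\le|S\cap Q|+\nu$. As $f(|Q|)\le|Q|$, the answer to $Q\in\qset$ has size at most
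\[
1+\nu+\ell^2+6\mu(Q)\cdot\frac{f(|Q|)}{|Q|}.
\]
By Lemma~\ref{lem:separated} and~\eqref{eq:params}, the union of the answers over any separated subfamily has size at most $3\nu^2+30f(k)\le33f(k)$. The ratio is therefore at least $dm/(66f(k))=\Omega(dk/f(k))$.
\end{proof}

\section{Conclusion and open problems}\label{sec:conc}

For admissible $f$ that are at most polylogarithmic, approximating Maximum Independent Set within $O(n/f(n))$ and within $O(\tw/f(\tw))$ are equivalent tasks, whether or not a tree decomposition is available. For all admissible $f$, the best loss of an oblivious reduction is $\Theta(1+\log f(\tw)/\log\log\tw)$.

We have not determined whether a general reduction can achieve constant loss when $f$ is superpolylogarithmic. By Theorem~\ref{thm:lower}, it would have to leave the oblivious model, for example by adapting its queries to earlier answers or by exploiting non-edges inside bags.

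A second question concerns vertex weights. Chalermsook et al.~\cite{source} asked for ratios in terms of treewidth for weighted induced subgraph problems. Remark~\ref{rem:hereditary} covers the unweighted case for classes closed under disjoint union. With arbitrary weights our analysis fails, because the $n/f(k)$ vertices that it ignores may carry almost all of the weight.

\begin{thebibliography}{99}

\bibitem{source}
P.~Chalermsook, F.~Fomin, T.~Hamm, T.~Korhonen, J.~Nederlof, and L.~Orgo.
Polynomial-time approximation of independent set parameterized by treewidth.
In \emph{ESA 2023}, volume 274 of LIPIcs, pages 33:1--33:13, 2023. arXiv:2307.01341.

\bibitem{czumaj}
A.~Czumaj, M.~M. Halld\'orsson, A.~Lingas, and J.~Nilsson.
Approximation algorithms for optimization problems in graphs with superlogarithmic treewidth.
\emph{Inf. Process. Lett.}, 94(2):49--53, 2005.

\bibitem{enrs}
G.~Even, J.~Naor, S.~Rao, and B.~Schieber.
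Fast approximate graph partitioning algorithms.
\emph{SIAM J. Comput.}, 28(6):2187--2214, 1999.

\bibitem{feige}
U.~Feige.
Approximating maximum clique by removing subgraphs.
\emph{SIAM J. Discrete Math.}, 18(2):219--225, 2004.

\bibitem{fhl}
U.~Feige, M.~Hajiaghayi, and J.~R. Lee.
Improved approximation algorithms for minimum weight vertex separators.
\emph{SIAM J. Comput.}, 38(2):629--657, 2008.

\bibitem{flms}
F.~V. Fomin, D.~Lokshtanov, N.~Misra, and S.~Saurabh.
Planar $\mathcal F$-deletion: Approximation, kernelization and optimal FPT algorithms.
In \emph{FOCS 2012}, pages 470--479, 2012.

\bibitem{hastad}
J.~H{\aa}stad.
Clique is hard to approximate within $n^{1-\varepsilon}$.
\emph{Acta Math.}, 182(1):105--142, 1999.

\bibitem{kp}
S.~Khot and A.~K. Ponnuswami.
Better inapproximability results for MaxClique, chromatic number and Min-3Lin-Deletion.
In \emph{ICALP 2006}, pages 226--237, 2006.

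\bibitem{lee}
E.~Lee.
Partitioning a graph into small pieces with applications to path transversal.
arXiv:1607.05122, 2016.

\bibitem{lovett}
S.~Lovett.
Approximating independent sets using additive combinatorics.
arXiv:2610.25047, 2026.

\bibitem{mu}
M.~Mitzenmacher and E.~Upfal.
\emph{Probability and Computing}.
Cambridge University Press, 2005.

\bibitem{wood}
D.~R. Wood.
Defective and clustered graph colouring.
\emph{Electron. J. Combin.}, Dynamic Survey DS23, 2018. arXiv:1803.07694.

\bibitem{zuckerman}
D.~Zuckerman.
Linear degree extractors and the inapproximability of max clique and chromatic number.
\emph{Theory Comput.}, 3:103--128, 2007.

\end{thebibliography}

\end{document}
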